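# Residual finiteness of direct factors by one use of the modular law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayr and Ruškuc proved that, in a congruence modular variety, a direct product $\mathbf A\times\mathbf B$ is residually finite if and only if both factors are. Their proof uses commutator theory and a difference term. We give a proof of a few lines that applies the modular law once, and so needs only that the lattice $\operatorname{Con}(\mathbf A\times\mathbf B)$ be modular. We also prove a converse, which shows that the theorem fails in varieties with a Taylor term, and even in congruence 4-permutable varieties.

## 1. Known results and what is new

Algebras are nonempty and may have any finitary signature. An algebra is *residually finite* if any two distinct elements are separated by a homomorphism with finite image, or equivalently by a congruence of finite index. A lattice is *modular* if
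$$z\le x\quad\Longrightarrow\quad x\wedge(y\vee z)=(x\wedge y)\vee z .$$
A variety is *congruence modular* if all its members have modular congruence lattices.

Residual finiteness always passes from factors to their product. It passes from $\mathbf A\times\mathbf B$ to $\mathbf A$ if $\mathbf B$ has a one-element subalgebra, since $\mathbf A$ then embeds in the product. Gray and Ruškuc [4] showed that it passes to the factors for semigroups, but not for unary algebras. De Witt [3] settled the monounary case. The general positive result is the following.

> **Theorem** (Mayr–Ruškuc [8, Theorem 4.2]). Let $\mathbf A$ and $\mathbf B$ be algebras in a congruence modular variety. Then $\mathbf A\times\mathbf B$ is residually finite if and only if both $\mathbf A$ and $\mathbf B$ are.

The only earlier proof I know is theirs. (All descriptions and numbering of [8] refer to the arXiv version; I have not compared the journal text.) It bounds a separating congruence above and below by product congruences and factors out the lower one. It then uses the modular commutator to show that a certain finite-index congruence of $\mathbf B$ is abelian. Finally it chooses a separating congruence for each class of that abelian congruence, intersects them, and applies a difference term.

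The main contribution here is a proof with none of these steps. It uses no lemmas or cited results, and it proves a stronger statement.

**Theorem 1.** *Let $\mathbf A$ and $\mathbf B$ be algebras of the same type such that $\operatorname{Con}(\mathbf A\times\mathbf B)$ is modular. Then $\mathbf A\times\mathbf B$ is residually finite if and only if both $\mathbf A$ and $\mathbf B$ are.*

Section 2 contains the whole proof. The remaining sections are supplements.

- Section 3 proves a converse for locally finite idempotent varieties. It gives a negative answer to the residual finiteness part of [8, Question 5.5], which asks about varieties with a Taylor term.
- Section 4 shortens the proofs of the other two main preservation results of [8], on finite generation, and removes a hypothesis from one of them.

## 2. Proof of Theorem 1

If both factors are residually finite, so is the product: project onto a coordinate in which two given elements differ, and separate them there.

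Conversely, suppose that $\mathbf C=\mathbf A\times\mathbf B$ is residually finite, and let $u\ne v$ in $A$. Fix $b\in B$ and a congruence $\rho$ of finite index that separates $(u,b)$ from $(v,b)$. Let $\alpha$ and $\beta$ be the kernels of the projections onto $\mathbf A$ and $\mathbf B$, and put
$$\theta=\alpha\vee(\beta\wedge\rho).$$
Since $\beta\wedge\alpha=0$, the modular law gives
$$\beta\wedge\theta=(\beta\wedge\alpha)\vee(\beta\wedge\rho)=\beta\wedge\rho. \tag{1}$$
So $\theta$ and $\rho$ agree on the $\beta$-class $A\times\{b\}$. Hence the map $a\mapsto(a,b)/\theta$ has finite image and separates $u$ from $v$. It is a homomorphism, because $\alpha\le\theta$ and it is the composite $\mathbf A\cong\mathbf C/\alpha\to\mathbf C/\theta$. Thus $\mathbf A$ is residually finite, and by symmetry so is $\mathbf B$. ∎

**Size of the quotient.** The quotient of $\mathbf A$ just constructed has at most $|C/\rho|$ elements. The proof therefore works unchanged with "finite" replaced by "of size less than $\kappa$", for any cardinal $\kappa$.

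**Credit and comparison.** The calculation (1) is classical. Geometrically it is a special case of Gumm's Shifting Lemma [5], and it also occurs in the proof of [8, Lemma 3.3]. The new observation is that it suffices by itself. In [8], the congruence on $\mathbf A$ is used in the form "$(u,b)\mathrel\rho(v,b)$ for *some* $b$". The commutator and the difference term then serve to rule out all $b$ at once. The proof above only looks at one row $A\times\{b\}$, where finiteness and separation both hold by the choice of $\rho$.

## 3. Modularity is needed

An algebra is *idempotent* if $g(x,\dots,x)=x$ for each basic operation $g$. A variety is *locally finite* if its finitely generated members are finite.

**Theorem 2.** *For a locally finite variety $\mathcal V$ of idempotent algebras, the following are equivalent.*

1. *$\mathcal V$ is congruence modular.*
2. *Whenever $\mathbf A$ and $\mathbf B$ are expansions of members of $\mathcal V$ to a common type and $\mathbf A\times\mathbf B$ is residually finite, so are $\mathbf A$ and $\mathbf B$.*
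3. *Statement 2 holds for expansions by a single unary operation that is an endomorphism.*

The counterexamples come from the next lemma. Its hypothesis is a variant of the "pentagons" of Bova, Chen and Valeriote [1] and Opršal [9]. The pairing of a backward shift with a forward shift is modelled on the monounary examples in [3, 4].

**Lemma 3.** *Let $\mathbf P,\mathbf Q$ be finite idempotent algebras of the same type, with $|P|>1$, and let $c,d\in Q$. Suppose that a congruence $\gamma$ of $\mathbf P\times\mathbf Q$*

- *relates only elements with equal second coordinates,*
- *is equality on $P\times\{c\}$, and*
- *has $P\times\{d\}$ as a class.*

*Then there are subalgebras $\mathbf A\le\mathbf P^{\mathbb N}$ and $\mathbf B\le\mathbf Q^{\mathbb N}$, each with an endomorphism $f$, such that $(\mathbf A,f)\times(\mathbf B,f)$ is residually finite and $(\mathbf A,f)$ is not.*

*Proof.* Fix $e\in P$. Let $A$ consist of the sequences in $P$ that are eventually $e$, and $B$ of the sequences in $Q$ that are eventually $c$. Define
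$$f(a_0,a_1,\dots)=(a_1,a_2,\dots)\ \text{ on }A,\qquad f(b_0,b_1,\dots)=(d,b_0,b_1,\dots)\ \text{ on }B.$$
By idempotence, $A$ and $B$ are subalgebras and both maps are endomorphisms.

On $A$ the map $f$ is surjective, so it induces a bijection on any finite quotient of $(\mathbf A,f)$. But any two elements of $A$ have the same image under some power of $f$. Hence every finite quotient is trivial. As $|A|>1$, the algebra $(\mathbf A,f)$ is not residually finite.

Let $\mathbf D=(\mathbf P\times\mathbf Q)/\gamma$, and write $[p,q]$ for the class of $(p,q)$. The element $\omega=[p,d]$ does not depend on $p$. For $n\ge0$, expand the finite algebra $\mathbf D^{n+1}$ by $f(z_0,\dots,z_n)=(\omega,z_0,\dots,z_{n-1})$, and define $h_n\colon A\times B\to D^{n+1}$ by
$$h_n(a,b)=\bigl([a_n,b_0],[a_{n-1},b_1],\dots,[a_0,b_n]\bigr).$$
Each coordinate of $h_n$ preserves the original operations. The map also preserves $f$, since
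$$h_n(fa,fb)=\bigl([a_{n+1},d],[a_n,b_0],\dots,[a_1,b_{n-1}]\bigr)=f\bigl(h_n(a,b)\bigr).$$

Now let $(a,b)\neq(a',b')$. If $b_j\ne b'_j$ for some $j$, then $h_j$ separates the two elements. Otherwise $b=b'$ and $a_i\ne a'_i$ for some $i$. Choose $j$ with $b_j=c$. Then $[a_i,b_j]\ne[a'_i,b_j]$, so $h_{i+j}$ separates them. ∎

We also use Day's theorem [2], in its free algebra form. *A variety is congruence modular if and only if, in its free algebra $\mathbf G$ on $x,y,z,w$,*
$$(x,w)\in\operatorname{Cg}(y,z)\vee\nu,\qquad\text{where }\ \nu=\operatorname{Cg}\{(x,y),(z,w)\}\wedge\operatorname{Cg}\{(x,w),(y,z)\}.$$

*Proof of Theorem 2.* The congruence lattice of an expansion is a sublattice of that of the original algebra. So $1\Rightarrow2$ follows from Theorem 1. The implication $2\Rightarrow3$ is trivial.

For $3\Rightarrow1$, suppose that $\mathcal V$ is not congruence modular. Let $\mathbf F$ be its free algebra on $s,t$, which is finite. Define $\varphi\colon\mathbf G\to\mathbf F^2$ by
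$$x\mapsto(s,s),\qquad y\mapsto(s,t),\qquad z\mapsto(t,t),\qquad w\mapsto(t,s).$$
Its two coordinates have as kernels the two congruences whose meet is $\nu$, so $\ker\varphi=\nu$. It is onto, because for binary terms $p,q$ idempotence gives
$$\varphi\bigl(p(q(x,y),q(w,z))\bigr)=(p(s,t),q(s,t)).$$

Let $\delta=\operatorname{Cg}((s,t),(t,t))$. This congruence relates only elements with equal second coordinates. Its preimage under $\varphi$ is $\operatorname{Cg}(y,z)\vee\nu$, so by Day's theorem $\delta$ does not relate $(s,s)$ to $(t,s)$.

For $r\in F$, put $\delta_r=\{(a,a'):(a,r)\mathrel\delta(a',r)\}$. By idempotence, $\delta_r$ is a congruence of $\mathbf F$ whose classes are subalgebras. Since $\delta_t$ relates the two generators, it is total. By the previous paragraph, $\delta_s$ is not total.

Both $\delta$ and $\delta_s\times0_F$ relate only elements of the same row $F\times\{r\}$, so their join is computed row by row. It restricts to $\delta_s$ on row $s$ and is total on row $t$. It therefore induces a congruence $\gamma$ of $(\mathbf F/\delta_s)\times\mathbf F$ that satisfies the hypotheses of Lemma 3 with $c=s$ and $d=t$. Thus statement 3 fails. ∎

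**Corollary 4.** *Residual finiteness need not pass to direct factors in the variety of semilattices with an endomorphism, which has a Taylor term. It also fails to do so in some congruence 4-permutable variety.*

*Proof.* In both cases we apply Lemma 3 with $P=Q=\{0,1\}$, $c=1$ and $d=0$. Let $\gamma$ be the equivalence relation whose only non-singleton class is $P\times\{0\}$.

For the first claim, give both sets the operation $\wedge$. It is idempotent and commutative, hence a Taylor operation. The set $P\times\{0\}$ absorbs meets, so $\gamma$ is a congruence.

For the second, use the following idempotent operations.

| | $p_1(x,y,z)$ | $p_2(x,y,z)$ | $p_3(x,y,z)$ |
|---|---|---|---|
| $\mathbf P$ | $x$ | $x+y+z \bmod 2$ | $z$ |
| $\mathbf Q$ | $x\wedge(\neg y\vee z)$ | $x\wedge y\wedge z$ | $z\wedge(\neg y\vee x)$ |

Both algebras, and hence the algebras built in Lemma 3, satisfy
$$x=p_1(x,y,y),\qquad p_i(x,x,y)=p_{i+1}(x,y,y)\ \ (i=1,2),\qquad p_3(x,x,y)=y.$$
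By Hagemann and Mitschke [6], a variety with such terms is congruence 4-permutable.

To see that $\gamma$ is a congruence, apply $p_i$ to two triples that are $\gamma$-related entry by entry. The results have the same second coordinate. If it is $0$, they are related. If it is $1$, the table shows that each argument on which $p_i^{\mathbf P}$ depends has second coordinate $1$. The two triples then agree in those arguments, so the results are equal. ∎

The number 4 is best possible. An algebra with 3-permuting congruences has a modular congruence lattice (Jónsson [7]), so Theorem 1 applies in every 3-permutable variety.

## 4. The finite generation theorems

Arguing with whole rows also streamlines the proofs of [8, Theorems 2.2 and 2.5]. The original proofs are already elementary, so the gain here is smaller. Part (a) below strengthens the first of these theorems, which [8] says was known to A. Geddes. There the finiteness condition is imposed on both factors. Part (b) is the nontrivial direction of the second.

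**Proposition 5.** *Let $\mathbf A,\mathbf B$ be finitely generated algebras of type $\mathcal F$. Then $\mathbf A\times\mathbf B$ is finitely generated in each of the following cases.*

(a) *Some term $m$ satisfies $m(x,y,y)=x=m(y,y,x)$ in both algebras, and $\{g(b_0,\dots,b_0):g\in\mathcal F\}$ is finite for some $b_0\in B$.*

(b) *All unary term operations of $\mathbf A$ and $\mathbf B$ are surjective, and $\mathbf A$ has only finitely many of them.*

*Proof.* Take finite nonempty generating sets $X$ of $\mathbf A$ and $Y$ of $\mathbf B$. In case (a), enlarge $Y$ to contain $b_0$ and all the elements $g(b_0,\dots,b_0)$. In case (b), the unary term operations of $\mathbf A$ form a finite monoid of surjections, hence a permutation group, and we enlarge $X$ to be invariant under it. Let $S$ be the subalgebra generated by $X\times Y$. We show that $S=A\times B$.

(a) Put $S_b=\{a:(a,b)\in S\}$. Two such rows that meet are equal, since $m((a',b),(a,b),(a,b'))=(a',b')$. The rows $S_y$ with $y\in Y$ all contain $X$, so they are a single set $T$. For each $g\in\mathcal F$ we have $g(T,\dots,T)\subseteq S_{g(b_0,\dots,b_0)}=T$, so $T=A$. Every row is nonempty because $Y$ generates $\mathbf B$. Hence every row meets $T$ and equals $A$.

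(b) The set $\{b:X\times\{b\}\subseteq S\}$ contains $Y$. It is a subalgebra, because each map $x\mapsto g(x,\dots,x)$ permutes $X$. Hence it is $B$. So the set $\{a:\{a\}\times B\subseteq S\}$ contains $X$. It is a subalgebra, because each map $b\mapsto g(b,\dots,b)$ is onto $B$. Hence it is $A$. ∎

The converses are immediate, since the factors are homomorphic images of the product.

## References

1. S. Bova, H. Chen and M. Valeriote, *Generic expression hardness results for primitive positive formula comparison*, Inform. and Comput. 222 (2013), 108–120.
2. A. Day, *A characterization of modularity for congruence lattices of algebras*, Canad. Math. Bull. 12 (1969), 167–173.
3. B. de Witt, *Residual finiteness and related properties in monounary algebras and their direct products*, Algebra Universalis 82 (2021), Article 32; arXiv:2008.07943.
4. R. Gray and N. Ruškuc, *On residual finiteness of direct products of algebraic systems*, Monatsh. Math. 158 (2009), 63–69.
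5. H. P. Gumm, *Geometrical methods in congruence modular algebras*, Mem. Amer. Math. Soc. 45 (1983), no. 286.
6. J. Hagemann and A. Mitschke, *On n-permutable congruences*, Algebra Universalis 3 (1973), 8–12.
7. B. Jónsson, *On the representation of lattices*, Math. Scand. 1 (1953), 193–206.
8. P. Mayr and N. Ruškuc, *Finiteness properties of direct products of algebraic structures*, J. Algebra 494 (2018), 167–187; arXiv:1604.05408.
9. J. Opršal, *Taylor's modularity conjecture and related problems for idempotent varieties*, Order 35 (2018), 433–460; arXiv:1602.08639.
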